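\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\g{{\gamma}}
\def\O{{\mathcal O}}
\def\M{{\mathcal M}}

\begin{document}

\title{Bi-Hamiltonian structure and separation of variables for a Bogoyavlensky system on $so(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the bi-Hamiltonian description of the Bogoyavlensky system from $so(4)$ to the rank two orbits of $so(n)$. The second Poisson bivector, its Liouville vector field and the variables of separation are given in closed form, and the motion is reduced to Abel--Jacobi equations of genus two. The same variables separate the two-particle elliptic Inozemtsev system with five arbitrary couplings. On $so(4)$ we also obtain a cubic Poisson bivector which has no singularities on the orbit.
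\end{abstract}

\section{Introduction}

The Bogoyavlensky system is a quadratic Hamiltonian system on $so(4)$ which has a quartic integral on the orbits formed by matrices of rank two. Vershilov \cite{ver} found for it a second Poisson bivector, singular along a hyperplane, and derived from this bivector the separation of variables on two elliptic curves. He did not find a Liouville vector field, and he asked for compatible bivectors on $so(n)$ and for deformations of physical interest.

Our aim is to carry out the whole construction for every $n\ge4$. The Hamiltonian depends on a partition of $n$ into four arbitrary parts, and after reduction it contains five free constants, of which only one is nonzero in the Bogoyavlensky case. For this family we obtain a compatible bivector with an explicit Liouville field (Proposition \ref{p-biv}), separation relations (Proposition \ref{p-sep}), bi-integrability (Proposition \ref{p-int}) and quadratures of genus two (Proposition \ref{p-abel}). The five constants turn out to be the couplings of the $BC_2$ Inozemtsev system (Proposition \ref{p-ino}). For $n=4$ we remove the singularity of the second bivector and get a Lenard relation on the whole orbit (Proposition \ref{p-cub}).

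Section 2 introduces the system and its reduction. The Poisson bivectors are constructed in Section 3. Section 4 contains the separation relations, the quadratures and the application to the Inozemtsev system. All the calculations can be followed by hand.

\section{The Bogoyavlensky system on $so(n)$}

Let $L$ be a skew-symmetric $n\times n$ matrix, and let $P$ be the bivector of the Lie--Poisson bracket
\[
\{L_{\alpha\beta},L_{\mu\nu}\}=\delta_{\alpha\mu}L_{\beta\nu}+\delta_{\beta\nu}L_{\alpha\mu}
-\delta_{\alpha\nu}L_{\beta\mu}-\delta_{\beta\mu}L_{\alpha\nu}.
\]
Our phase space is the connected symplectic leaf
\[
\O=\Bigl\{L:\ \operatorname{rank}L=2,\ \sum_{\alpha<\beta}L_{\alpha\beta}^2=C\Bigr\},\qquad C>0,\qquad \dim\O=2(n-2).
\]
Split the indices into four nonempty blocks $I_0,\dots,I_3$ of sizes $n_0,\dots,n_3$ and put
\[
t_{ab}=\sum_{\alpha\in I_a,\ \beta\in I_b}L_{\alpha\beta}^2\quad(a\ne b),\qquad
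m_a=\sum_{\alpha,\beta\in I_a,\ \alpha<\beta}L_{\alpha\beta}^2 .
\]
Below $(ijk)$ is a cyclic permutation of $(123)$, and a sum without limits runs over $k=1,2,3$. Fix distinct numbers $e_k$ with $\sum e_k=0$, and let
\[
f(z)=(z-e_1)(z-e_2)(z-e_3)=z^3+f_2z+f_3,\qquad d_k=f'(e_k).
\]
We will often use the identities
\begin{equation}\label{e-id}
(z-e_i)(z-e_j)=z^2+e_kz+e_ie_j,\qquad e_ie_j=e_k^2+f_2,\qquad d_k=3e_k^2+f_2 .
\end{equation}
In terms of the quadratic functions
\begin{gather*}
T_0=\sum t_{0k},\qquad T_1=\sum e_kt_{0k},\qquad T_2=\sum e_ie_jt_{0k},\\
\tau=\sum e_k(2m_k-t_{ij}),\qquad \chi=\sum\bigl(e_k^2t_{ij}-2e_ie_jm_k\bigr),
\end{gather*}
the Hamiltonian and the quartic integral are
\begin{equation}\label{H12}
\begin{aligned}
H_1&=T_1+2\tau=\sum e_k\,(t_{0k}-2t_{ij}+4m_k),\\
H_2&=T_1^2-4(T_0+m_0)\,T_2-4m_0\chi .
\end{aligned}
\end{equation}
They are invariant under $SO(n_0)\times\dots\times SO(n_3)$. This gives $n-4$ further integrals $m_{a,r}$, $2\le r\le n_a$, where $m_{a,r}$ is the sum of $L_{\alpha\beta}^2$ over the pairs $\alpha<\beta$ among the first $r$ indices of $I_a$. They are Casimir functions of nested subalgebras, so they commute with each other.

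For $n=4$ put $M_k=L_{ij}$ and $\g_k=L_{0k}$. Then all $m_a$ vanish, the rank condition is $(M,\g)=0$, and
\[
H_1=\sum e_k(\g_k^2-2M_k^2),\qquad
H_2=\Bigl(\sum e_k\g_k^2\Bigr)^2-4|\g|^2\sum e_ie_j\g_k^2 .
\]
These are the functions $\widehat H_1$ and $K_i/4$ of \cite[Remark 1]{ver} with $\varkappa=1$ and $c_k=-2e_k$. The other form of the system used there differs by a permutation of indices and a multiple of $C$.

This system was found and integrated in elliptic functions by Bogoyavlensky \cite{bog}, and it contracts to the Chaplygin case of the Kirchhoff equations \cite{chap}. A gyrostatic term was added in \cite{bmk}. For the Chaplygin system with the Goryachev term, Tsiganov \cite{ts1} obtained bi-Hamiltonian structures and a separation relation of genus two, which is the prototype of (\ref{sep}) below. Further bivectors and deformations can be found in \cite{ts2,tk,ts3}. In these papers the Chaplygin and Bogoyavlensky systems live on $e(3)$ or $so(4)$.

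We will use the standard description of rank two matrices by $sl(2)$ spins, see for instance \cite{kuz}. Write $L=x\wedge\pi$, that is $L_{\alpha\beta}=x_\alpha\pi_\beta-x_\beta\pi_\alpha$. This is a Poisson map from $T^*\mathbb R^n$. Denote by $x_a,\pi_a$ the projections of $x,\pi$ on the block $I_a$ and put
\[
S_a=(u_a,v_a,w_a)=\bigl((x_a,x_a),(x_a,\pi_a),(\pi_a,\pi_a)\bigr),\qquad S_4=-S_0-S_1-S_2-S_3 .
\]
The spins $S_0,\dots,S_3$ commute with each other, and each satisfies $\{u,v\}=2u$, $\{v,w\}=2w$, $\{u,w\}=4v$. For the invariant form $\langle S,S'\rangle=\frac12(uw'+wu')-vv'$ we have
\begin{equation}\label{inv}
m_a=\langle S_a,S_a\rangle,\qquad t_{ab}=2\langle S_a,S_b\rangle,\qquad C=\langle S_4,S_4\rangle .
\end{equation}
The pair $(x,\pi)$ is determined by $L$ up to the action of $SL(2)$. Hence the invariant functions of the spins are functions on $\O$. They commute with all $m_a$, and their brackets can be computed on the four-dimensional reduced space
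\[
\M=\{(S_0,\dots,S_4):\ S_0+\dots+S_4=0\}/SL(2),\qquad m_0,\dots,m_3,\ C\ \mbox{fixed},
\]
whose symplectic form is induced by
\begin{equation}\label{Om}
\Omega=\sum_{a=0}^4\frac{dv_a\wedge dw_a}{2w_a}.
\end{equation}
We complexify both $\O$ and $\M$. All calculations on $\M$ are valid for arbitrary complex $m_a$ and $C\ne0$.

\begin{rem}
On $\M$ one has $H_1=2\sum e_km_k-2\sum e_k\bigl(\langle S_i,S_j\rangle+\langle S_k,S_4\rangle\bigr)$. This is a Heisenberg cluster of four spins with total spin $-S_0$ and equal couplings on opposite edges of the tetrahedron. The cluster can be recognized as a degenerate case of the interacting tops associated with the pair $(so(4,4),\,so(4)\oplus so(4))$ in \cite{rs}, so we do not claim its integrability as new, and we do not use it. Our subject is the bi-Hamiltonian structure and the separation of variables.
\end{rem}

\section{The bi-Hamiltonian structure}

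Fix $\rho$ with $\rho^2=-C$ and let $x$ be an eigenvector, $Lx=\rho x$. Then $(x,x)=0$, and $L=x\wedge\pi$ with $(x,\pi)=\rho$, where $\pi$ is defined modulo $x$. The conditions $(x_0,x_0)=-1$ and $(x_0,\pi_0)=0$ determine $(x,\pi)$ up to a common sign. In this gauge
\begin{equation}\label{gauge}
S_0=(-1,0,-m_0),\qquad \sum u_k=1,\qquad \sum v_k=\rho,
\end{equation}
and the components of $S_k$ are rational functions of $L$:
\begin{equation}\label{uvw}
u_k=-\frac{(x_k,x_k)}{(x_0,x_0)},\qquad v_k=\frac{(x_0,Lx_k)}{(x_0,x_0)},\qquad w_k=-t_{0k}-m_0u_k .
\end{equation}
These expressions do not depend on the normalization of $x$. Introduce the polynomials $(U,V,W)=\sum (z-e_i)(z-e_j)\,S_k$, so that
\[
U=z^2+U_1z+U_2,\qquad V=\rho z^2+V_1z+V_2,\qquad W=bz^2+W_1z+W_2 .
\]
By (\ref{uvw}),
\begin{equation}\label{WT}
b=-T_0-m_0,\qquad W_1+m_0U_1=-T_1,\qquad W_2+m_0U_2=-T_2 .
\end{equation}
As in Sklyanin's treatment of the Gaudin magnet \cite{skl}, we define
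\begin{equation}\label{qp}
W(z)=b\,(z-q_1)(z-q_2),\qquad p_s=-\frac{V(q_s)}{2f(q_s)}=-\frac12\sum\frac{v_k}{q_s-e_k},\qquad s=1,2 .
\end{equation}
It is essential that we use the zeros of $W$. They differ from the zeros of $T_0z^2+T_1z+T_2$ when $m_0\neq0$.

We work on the dense open set where the denominators do not vanish and $q_1\ne q_2$. It is nonempty, since it contains the generic points of $\O\cap so(4)$, where the subalgebra $so(4)$ is obtained by taking one index from each block. Finally, put
\begin{gather}
R(z)=\sum m_kd_k(z-e_i)(z-e_j)=R_0z^2+R_1z+R_2,\nonumber\\
Y(q,p)=-4f(q)\,p^2-Cq-\frac{R(q)}{f(q)},\qquad Y_s=Y(q_s,p_s).\label{Y}
\end{gather}

\begin{lem}\label{lem}
The functions $q_s,p_s$ are canonical coordinates on $\M$, and
\begin{equation}\label{Ys}
Y_s=b\,q_s+\tau .
\end{equation}
\end{lem}

\begin{proof}
In the gauge (\ref{gauge}) the spin $S_0$ is constant and $S_4=(0,-\rho,m_0-b)$ moves along a line. Neither contributes to (\ref{Om}), so $\Omega=\frac12\,d\sum v_k\,d\ln w_k$. From $d_kw_k=W(e_k)$ we get
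\begin{equation}\label{dlnw}
d\ln\frac{w_k}{b}=\frac{dq_1}{q_1-e_k}+\frac{dq_2}{q_2-e_k}.
\end{equation}
Therefore $\sum v_k\,d\ln w_k=\rho\,d\ln b-2p_1dq_1-2p_2dq_2$ and $\Omega=dq_1\wedge dp_1+dq_2\wedge dp_2$.

Next, for any three spins (\ref{inv}) gives
\[
UW-V^2=\sum \frac{m_kf^2}{(z-e_k)^2}+f\sum t_{ij}(z-e_k).
\]
Since $f/(z-e_k)=d_k+(z-e_k)(z+2e_k)$, this is
\begin{equation}\label{det}
UW-V^2=R(z)+f(z)\,(Jz+\tau),\qquad J=\sum(m_k+t_{ij}).
\end{equation}
Comparing the coefficients of $z^4$ in our gauge, we find $J=b+C$. Substitution of $z=q_s$ yields (\ref{Ys}).
\end{proof}

If $m_0=0$, then (\ref{WT}) and (\ref{Ys}) immediately give
\begin{equation}\label{m0}
H_1=Y_1+Y_2,\qquad H_2=(Y_1-Y_2)^2 .
\end{equation}

\begin{prop}\label{p-biv}
Let $\sigma_k=\ln(w_k/b)$. The formula
\begin{equation}\label{br2}
\{F,G\}'=\frac12\sum e_k\Bigl(\{F,v_k\}\{G,\sigma_k\}-\{F,\sigma_k\}\{G,v_k\}\Bigr)
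\end{equation}
defines a rational Poisson bivector $P'$ on $\O$ which is compatible with $P$. It is the Lie derivative $P'=\mathcal L_XP$ along the vector field
\begin{equation}\label{X}
X(F)=\frac12\sum e_kv_k\,\{\sigma_k,F\}.
\end{equation}
The nonzero eigenvalues of the recursion operator $P'P^{-1}$ are $q_1$ and $q_2$. If $n_0=1$, then $q_s$, $p_s$ and $P'$ are real.
\end{prop}

\begin{proof}
By Lemma \ref{lem} the functions $q_s,p_s$ satisfy the canonical relations on $\O$, so locally they can be completed to a Darboux chart. From (\ref{qp}) and (\ref{dlnw}) we obtain the following identity on $\O$:
\begin{equation}\label{theta}
\frac12\sum e_kv_k\,d\sigma_k=-q_1p_1\,dq_1-q_2p_2\,dq_2-\frac\rho2\,d(q_1+q_2).
\end{equation}
Evaluate the exterior derivative of (\ref{theta}) on the Hamiltonian fields of $F$ and $G$. The left side gives (\ref{br2}), and the right side shows that
\begin{equation}\label{DN}
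P'=q_1\,\partial_{q_1}\wedge\partial_{p_1}+q_2\,\partial_{q_2}\wedge\partial_{p_2}.
\end{equation}
Every linear combination of $P$ and $P'$ is thus a sum of bivectors on independent coordinate planes, and so it is Poisson. Evaluating (\ref{theta}) itself on the Hamiltonian field of $F$, we see that $X$ equals $-q_1p_1\partial_{p_1}-q_2p_2\partial_{p_2}$ up to a Hamiltonian field. Hence $\mathcal L_XP=P'$.

If $n_0=1$, then $m_0=0$ and the $w_k=-t_{0k}$ have the same sign, so the $q_s$ are real. By (\ref{Ys}) the $Y_s$ are real, and then so is $\{q_s,Y_s\}=-8f(q_s)p_s$.
\end{proof}

Formula (\ref{DN}) is the usual Darboux--Nijenhuis form of a compatible bivector \cite{imm,fp}.

\begin{rem}
For any function $\varphi$, the bivector $\sum_s\varphi(q_s)\,\partial_{q_s}\wedge\partial_{p_s}$ is the Lie derivative of $P$ along $-\sum_s\varphi(q_s)p_s\,\partial_{p_s}$. For $n=4$ it is characterized by the property that $dq_s$ and $dY_s$ are eigenforms of the recursion operator with eigenvalue $\varphi(q_s)$. The eigenvalues and the control matrix of \cite{ver} correspond to a fractional linear $\varphi$. So a Liouville field exists in that case too, although the one we obtain is rational rather than polynomial in momenta.
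\end{rem}

For $n=4$ the poles can be removed altogether. Let $E=\operatorname{diag}(e_1,e_2,e_3)$.

\begin{prop}\label{p-cub}
Let $n=4$. The cubic brackets
\begin{equation}\label{cub}
\begin{aligned}
\{M_i,M_j\}''&=-\bigl((M,EM)+e_k|\g|^2\bigr)M_k,\\
\{\g_i,\g_j\}''&=-(M,EM)\,M_k-\bigl(\g\times E(M\times\g)\bigr)_k,\\
\{M_a,\g_c\}''&=-\bigl((M,EM)+e_c|\g|^2\bigr)\sum_{l=1}^3\varepsilon_{acl}\g_l+\g_c\,(E\g\times\g-EM\times M)_a ,
\end{aligned}
\end{equation}
where $a,c=1,2,3$, define a Poisson bivector $P''$ on the whole orbit $\O\simeq S^2\times S^2$, compatible with $P$. The eigenvalues of $P''P^{-1}$ are $\frac12(H_1\pm\sqrt{H_2})$, and
\begin{equation}\label{len}
P''dH_1=\tfrac14\,P\,d(H_1^2+H_2).
\end{equation}
\end{prop}

\begin{proof}
Now $b=-|\g|^2$ and $\tau=-(M,EM)$. By (\ref{Ys}) and (\ref{DN}),
\[
P'':=\tau P+bP'=Y_1\,\partial_{q_1}\wedge\partial_{p_1}+Y_2\,\partial_{q_2}\wedge\partial_{p_2}.
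\]
Since $Y_s$ depends only on $q_s,p_s$, this bivector is Poisson and compatible with $P$, and $P''dY_s=Y_sPdY_s$. Together with (\ref{m0}) this gives the eigenvalues and (\ref{len}). It remains to check (\ref{cub}), because all the assertions then extend to the whole of $\O$ by continuity.

Put $\nu=\g/|\g|$ and $\mu=M\times\nu$, so that $M=\nu\times\mu$. Substituting the eigenvector $x=\bigl(1,(\rho\g+\g\times M)/|\g|^2\bigr)$ into (\ref{uvw}), we get $v_k=\rho\nu_k^2-\nu_k\mu_k$ and $\sigma_k=\ln\nu_k^2$. Thus $\frac12\sum e_k\,dv_k\wedge d\sigma_k=\sum e_k\,d\nu_k\wedge d\mu_k$, that is
\[
\{F,G\}'=\bigl(\{F,\nu\},E\{G,\mu\}\bigr)-\bigl(\{F,\mu\},E\{G,\nu\}\bigr).
\]
For a constant vector $h$ we have on $\O$
\begin{align*}
\{(h,M),\nu\}&=\nu\times h,&\{(h,M),\mu\}&=\mu\times h,\\
\{(h,\g),\nu\}&=\frac{(h,\nu)}{|\g|}\,\mu,&\{(h,\g),\mu\}&=|\g|\,h-\frac{C\,(h,\nu)}{|\g|}\,\nu .
\end{align*}
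It follows that $\{M_i,M_j\}'=e_kM_k$, $\{\g_i,\g_j\}'=(\nu\times E\mu)_k$ and
\[
\{M_a,\g_c\}'=e_c\sum_{l=1}^3\varepsilon_{acl}\g_l-\frac{\g_c}{|\g|^2}\,\bigl(C\,E\nu\times\nu+E\mu\times\mu\bigr)_a .
\]
The matrix $E$ is symmetric and the frame $\nu,\mu,M$ is orthogonal with $|\mu|=|M|$. Hence $|M|^2E\nu\times\nu+E\mu\times\mu+EM\times M=0$. As $C=|M|^2+|\g|^2$, the last vector in parentheses equals $E\g\times\g-EM\times M$, and (\ref{cub}) follows.
\end{proof}

In particular, for a large constant $c$,
\[
P\,dH_1=(P''+cP)\,d\ln\Bigl(c^2+cH_1+\tfrac14(H_1^2-H_2)\Bigr)
\]
everywhere on $\O$. So the Bogoyavlensky flow has two global real analytic Hamiltonian descriptions with compatible nondegenerate brackets.

\section{Variables of separation and separation relations}

We return to arbitrary $n$. Besides $Y(q,p)$ we need the functions
\begin{equation}\label{xi}
\psi(q,p)=-2f(q)\,p-\rho q^2,\qquad \xi(q,p)=q\,Y(q,p)+2\rho\,\psi(q,p).
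\end{equation}
The subscript $s$ means evaluation at $(q_s,p_s)$.

\begin{prop}\label{p-sep}
The canonical variables (\ref{qp}) satisfy the separation relations
\begin{equation}\label{sep}
\bigl(2Y(q_s,p_s)-H_1\bigr)^2-H_2=4m_0\,\xi(q_s,p_s),\qquad s=1,2 .
\end{equation}
\end{prop}

\begin{proof}
The coefficients of $z^3$ and $z^2$ in (\ref{det}) give
\[
bU_1+W_1-2\rho V_1=\tau,\qquad bU_2+(U_1W_1-V_1^2)+W_2-2\rho V_2=R_0+f_2J .
\]
Since $(U_1,V_1,W_1)=\sum e_kS_k$, we have $U_1W_1-V_1^2=\sum(e_k^2m_k+e_ie_jt_{ij})$. By (\ref{e-id}) the second equation then becomes
\[
2\rho V_2-W_2=bU_2+\chi .
\]
Using $\psi_s=V_1q_s+V_2$, formula (\ref{Ys}) and $W(q_s)=0$, we find
\[
\xi_s=(\tau+2\rho V_1-W_1)\,q_s+2\rho V_2-W_2=b\,(U_1q_s+U_2)+\chi .
\]
On the other hand, $2Y_s-H_1=2bq_s-T_1$ and $H_2=T_1^2+4bT_2-4m_0\chi$. By (\ref{WT}),
\[
(2Y_s-H_1)^2-H_2=4b\,(bq_s^2-T_1q_s-T_2)+4m_0\chi=4m_0\bigl(b\,(U_1q_s+U_2)+\chi\bigr).
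\]
The two formulas together give (\ref{sep}).
\end{proof}

\begin{prop}\label{p-int}
The $n-2$ polynomials $H_1$, $H_2$, $m_{a,r}$ are functionally independent on $\O$ and are in involution with respect to both $P$ and $P'$.
\end{prop}

\begin{proof}
The functions $q_s,p_s,H_1,H_2$ are invariant under the rotations of the blocks, so they commute with all $m_{a,r}$. In particular, the $m_{a,r}$ are Casimir functions of $P'$.

Let $\partial$ be $\partial_{q_1}$ or $\partial_{p_1}$. It annihilates $q_2,p_2$ and the $m_a$, so (\ref{sep}) with $s=2$ gives $\partial H_2=-2(2Y_2-H_1)\,\partial H_1$. Hence the Jacobian $D_1=\partial(H_1,H_2)/\partial(q_1,p_1)$ vanishes, and in the same way $D_2=0$. Therefore
\[
\{H_1,H_2\}=D_1+D_2=0,\qquad \{H_1,H_2\}'=q_1D_1+q_2D_2=0 .
\]

By (\ref{m0}) the matrix $\bigl(\{q_s,H_l\}\bigr)_{s,l=1,2}$ is nondegenerate at generic points of $\O\cap so(4)$, and hence on a dense open subset of $\O$. Since $\{q_s,m_{a,r}\}=0$, it suffices to prove that the $m_{a,r}$ are independent on $\O$. As functions of $(x,\pi)$ they are independent, because $m_{a,r}$ is the first member of its chain to involve the $r$-th coordinates of the block. The action of $SL(2)$ on $(x_0,\pi_0)$ alone preserves all of them and changes $C$. So the $m_{a,r}$ and $C$ are independent, and by homogeneity the $m_{a,r}$ are independent on every level $C>0$.
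\end{proof}

If $m_0=0$, in particular if $n_0=1$, the $Y_s=\frac12(H_1\pm\sqrt{H_2})$ are constants of motion. By (\ref{m0}) and (\ref{Y}) the equations of motion split:
\[
\dot q_s^{\,2}=-16\bigl(f(q_s)(Y_s+Cq_s)+R(q_s)\bigr).
\]
They are solved in elliptic functions, and $R=0$ is the case of \cite{bog,ver}.

For $m_0\ne0$ the two degrees of freedom are coupled. Put
\begin{gather*}
Q_0=\xi+f_2C+R_0,\qquad Q_1=f_2Y+f_3C+R_1,\qquad Q_2=f_3Y+R_2,\\
\mathcal F(\xi,Y)=Q_0\,\xi^2+Q_1\,\xi Y+Q_2Y^2+C\,(Q_1^2-4Q_0Q_2),\\
\eta=\rho\,(2Q_0q+Q_1)-Y\psi .
\end{gather*}

\begin{prop}\label{p-abel}
Let $m_0\ne0$. The points $(Y_s,\eta_s)$ lie on the curve
\begin{equation}\label{curve}
\eta^2=-\mathcal F\Bigl(\frac{(2Y-H_1)^2-H_2}{4m_0},\,Y\Bigr),
\end{equation}
which has genus two for every $H_1$ and all but finitely many $H_2$. Along the flow of $H_1$ they satisfy the Abel--Jacobi equations
\begin{equation}\label{abel}
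\frac{\dot Y_1}{\eta_1}+\frac{\dot Y_2}{\eta_2}=0,\qquad
\frac{Y_1\dot Y_1}{\eta_1}+\frac{Y_2\dot Y_2}{\eta_2}=-4m_0 .
\end{equation}
All the $t_{ab}$ are rational symmetric functions of the two points.
\end{prop}

\begin{proof}
Let $Q(z)=Q_0z^2+Q_1z+Q_2$, so that $\eta=\rho Q'(q)-Y\psi$. Definitions (\ref{Y}) and (\ref{xi}) can be rewritten as
\begin{equation}\label{psiQ}
\psi^2+Q(q)=0,\qquad 2\rho\psi=\xi-qY .
\end{equation}
Using these equations and $Q'(q)^2=Q_1^2-4Q_0Q_2+4Q_0Q(q)$, we get
\[
\eta^2=-C(Q_1^2-4Q_0Q_2)-\Bigl[Q_0(\xi-qY)^2+Y(\xi-qY)Q'(q)+Y^2Q(q)\Bigr].
\]
By Taylor's formula the expression in square brackets is $Y^2Q(\xi/Y)$. Hence $\eta^2=-\mathcal F(\xi,Y)$, and (\ref{sep}) gives (\ref{curve}).

The cubic part of $\mathcal F$ is $\prod_k(\xi-e_kY)$. So the right side of (\ref{curve}) has degree six, the cubic $\mathcal F=0$ is reduced, and the function $(2Y-H_1)^2-4m_0\xi$ is nonconstant on each of its components. The sextic has a multiple root only if $H_2$ is a critical value of this function on the cubic, or its value at a singular point. There are finitely many such values.

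Now take the bracket of $Y$ with the first equation of (\ref{psiQ}):
\[
2\psi\{Y,\psi\}+Q'(q)\{Y,q\}+q^2\{Y,\xi\}=0 .
\]
Multiply by $\rho$ and eliminate $\{Y,\psi\}$ by means of the second equation. The result is $(\psi+\rho q^2)\{Y,\xi\}=\eta\{q,Y\}$. Since $\{q,Y\}=-8fp=4(\psi+\rho q^2)$, we have $\{Y,\xi\}=4\eta$. The difference of the two relations (\ref{sep}) gives
\[
H_1=Y_1+Y_2-m_0\,\frac{\xi_1-\xi_2}{Y_1-Y_2}.
\]
Therefore $\dot Y_1=-4m_0\eta_1/(Y_1-Y_2)$ and $\dot Y_2=4m_0\eta_2/(Y_1-Y_2)$, which is (\ref{abel}).

Finally, a point of the curve determines $\xi$ by (\ref{sep}). The definition of $\eta$ and (\ref{psiQ}) then give
\[
q=\frac{2\rho\eta+\xi Y+2CQ_1}{Y^2-4CQ_0},\qquad \psi=\frac{\xi-qY}{2\rho}.
\]
From the two points we recover $b=(Y_1-Y_2)/(q_1-q_2)$, the polynomial $W$, and $V=\rho z^2+V_1z+V_2$, where $V_1q_s+V_2=\psi_s$. The spins are
\begin{equation}\label{back}
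w_k=\frac{W(e_k)}{d_k},\qquad v_k=\frac{V(e_k)}{d_k},\qquad u_k=\frac{v_k^2+m_k}{w_k},
\end{equation}
and the $t_{ab}$ follow from (\ref{inv}) and (\ref{gauge}).
\end{proof}

It remains to interpret the deformation (\ref{sep}) of the Bogoyavlensky relations. Let $\wp$ be the Weierstrass function with $\wp'^2=4f(\wp)$, and let $\omega_k$ be the half-periods with $\wp(\omega_k)=e_k$. The $BC_2$ Inozemtsev system \cite{ino} has coordinates $\phi_s$, momenta $\varpi_s$ and the Hamiltonian
\[
\mathcal H=\sum_{s=1}^2\Bigl(\varpi_s^2+C\wp(\phi_s)+\sum m_k\wp(\phi_s+\omega_k)\Bigr)
+\frac{m_0}{2}\Bigl(\wp(\phi_1-\phi_2)+\wp(\phi_1+\phi_2)\Bigr).
\]
We may assume $C\ne0$. Indeed, a shift of both particles by a half-period permutes $C,m_1,m_2,m_3$, and if all four vanish, the system splits in the variables $\phi_1\pm\phi_2$.

\begin{prop}\label{p-ino}
There are canonical coordinates $\phi_s,\varpi_s$ on $\M$ in which $H_1=2\sum e_km_k-\mathcal H$. Consequently, the variables (\ref{qp}) separate the $BC_2$ Inozemtsev system with five arbitrary couplings.
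\end{prop}

\begin{proof}
Recall that $d_k/(\wp(\phi)-e_k)=\wp(\phi+\omega_k)-e_k$. So the canonical substitution $q=\wp(\phi)$, $p=\varpi/\wp'(\phi)$ gives
\begin{equation}\label{Ywp}
Y=-\varpi^2-C\wp(\phi)-\sum m_k\bigl(\wp(\phi+\omega_k)-e_k\bigr).
\end{equation}
For $m_0=0$ the claim follows from (\ref{m0}).

Let $m_0=-g^2\ne0$. Instead of (\ref{gauge}) we choose the gauge $S_0=(0,g,0)$, and we form $U,V,W$ from the spins in this gauge. The leading coefficient $v_*=\sum v_k$ of $V$ is now variable, and $v_4=-g-v_*$, $w_4=-b$. Let $\lambda_s$ be the zeros of $W$ and $y_s=-V(\lambda_s)/2f(\lambda_s)$. As in Lemma \ref{lem},
\[
\sum_{a=1}^4v_a\,d\ln w_a=-g\,d\ln b-2y_1d\lambda_1-2y_2d\lambda_2 ,
\]
so $\lambda_s,y_s$ are canonical coordinates. In this gauge
\[
J=\langle S_0+S_4,S_0+S_4\rangle=C+g^2+2gv_*,\qquad T_1=-2gV_1 ,
\]
and (\ref{det}) gives
\begin{equation}\label{Yl}
Y(\lambda_s,y_s)=(g^2+2gv_*)\,\lambda_s+\tau .
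\end{equation}
Since $v_*(\lambda_1+\lambda_2)+V_1=\bigl(V(\lambda_1)-V(\lambda_2)\bigr)/(\lambda_1-\lambda_2)$, we obtain
\[
H_1=T_1+2\tau=\sum_{s=1}^2Y(\lambda_s,y_s)-g^2(\lambda_1+\lambda_2)+4g\,\frac{f(\lambda_1)y_1-f(\lambda_2)y_2}{\lambda_1-\lambda_2}.
\]
The canonical shift $\tilde y_s=y_s-\frac g2\,\partial_{\lambda_s}\ln(\lambda_1-\lambda_2)$ completes the squares:
\[
H_1=\sum_{s=1}^2Y(\lambda_s,\tilde y_s)+g^2\Bigl(\frac{f(\lambda_1)+f(\lambda_2)}{(\lambda_1-\lambda_2)^2}-\lambda_1-\lambda_2\Bigr).
\]
Put $\lambda_s=\wp(\phi_s)$ and $\varpi_s=\wp'(\phi_s)\,\tilde y_s$. By the addition theorem the last term equals $\frac{g^2}2\bigl(\wp(\phi_1-\phi_2)+\wp(\phi_1+\phi_2)\bigr)$, and (\ref{Ywp}) gives the required formula.

The inverse transformation is also explicit. Given $\lambda_s$ and $y_s$, equations (\ref{Yl}) determine $v_*$, and hence $V$. We can take $W=(z-\lambda_1)(z-\lambda_2)$ and find the spins from (\ref{back}). The $SL(2)$ transformation to the gauge (\ref{gauge}) then produces the variables (\ref{qp}).
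\end{proof}

\begin{rem}
Argyres, Chalykh and L\"u \cite{acl} computed the spectral curve of a $4\times4$ Lax matrix of this system. It has genus two, and its equation has the same shape as (\ref{sep}), with dual couplings. Propositions \ref{p-sep}, \ref{p-abel} and \ref{p-ino} supply canonical variables of separation and the inverse map, which we have not found in the literature for five arbitrary couplings.
\end{rem}

\section{Conclusion}

For every $n\ge4$ and every partition of $n$ into four parts, the system (\ref{H12}) is bi-integrable on the rank two orbits of $so(n)$. Its second bivector is the Lie derivative of the canonical one along the field (\ref{X}). After reduction by the rotations of the blocks it becomes the two-particle Inozemtsev system, and it is solved by Jacobi inversion on the curve (\ref{curve}), or in elliptic functions if $m_0=0$. On $so(4)$ the bi-Hamiltonian structure can be chosen polynomial and global.

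Our construction is limited to orbits of rank two, and it leaves the following questions open:
\begin{itemize}
\item whether there are real variables of separation for $n_0>1$, where our $q_s$, $p_s$ and $P'$ are complex;
\item whether the polynomial bivector (\ref{cub}) has an analogue for $n>4$, where our $P'$ is rational and has rank four.
\end{itemize}

\end{document}
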